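\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Posterior Concentration\\ for Bayesian Penalized Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bach and Klein showed that Bayesian penalized splines with a suitable hyperprior on the smoothing variance concentrate at the minimax rate, up to a logarithmic factor, in Gaussian nonparametric regression. We give a short and elementary proof of their theorem. If the data are generated from the prior, the error of one fixed penalized spline estimator is conditionally Gaussian and easy to bound. The Cauchy--Schwarz inequality carries this bound over to the true distribution of the data. What remains is to estimate one determinant and one quadratic form, for which Taylor's formula and the Jackson inequality for splines suffice. The proof uses no sieves, small ball probabilities or Demmler--Reinsch bases. It also gives an explicit radius and an exponential bound on the posterior mass, and it needs no regularity of the design.
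\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian penalized splines \citep{LanBre2004,WanOrm2008} are a standard tool for estimating a smooth regression function. The function is modelled as a spline with many knots, a Gaussian prior discourages large values of its $q$th derivative, and the variance $\tau^2$ of that prior receives a hyperprior of its own.

The hyperprior turns the prior into a mixture of Gaussian distributions, whose posterior has no closed form. \citet[Theorem~4.1]{BacKle2021} nevertheless proved that the posterior concentrates at rate $n^{-q/(2q+1)}(\log n)^{1/2}$ around a regression function with $q$ continuous derivatives. Their proof follows the Kullback--Leibler (KL) and testing strategy. It constructs Demmler--Reinsch bases, a truncated series estimator and a sieve. It also draws on a Gaussian small ball inequality, two chi-square tail bounds, and the eigenvalue and risk bounds of \citet{Xia2019} for frequentist penalized splines.

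In this paper we prove the same theorem without these tools. We start from the fact that the posterior is easy to study when the data come from the Bayesian model itself. The expected posterior probability of being far from an estimator is then just the probability that the estimator misses a draw from the prior. For a linear estimator this is a Gaussian tail probability, conditionally on $\tau^2$. It is so small that it stays small when we change the distribution of the data to the true one.

\subsection{Related literature}

The closest work is \citet{BacKle2021}, from which we take the model, the prior and the assumptions. We use none of its results. The KL and testing strategy applied there was developed by \citet{GhoGhovan2000} and \citet{Ghovan2007}. Its version for Gaussian priors \citep{vanvan2008} rests on small ball probabilities, Borell's inequality and entropy bounds. \citet{Snivan2015} treat Gaussian priors with a random scale through the marginal likelihood of the scale. Their main theorem concerns an Inverse Gamma hyperprior and assumes two-sided eigenvalue bounds. Fractional posteriors can be analysed without tests \citep{BhaPatYan2019}, but our subject is the ordinary posterior.

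The ideas in our proof have predecessors. The transfer of a statement from the prior predictive distribution to the true distribution goes back to \citet{Bar1988}. \citet{Kle2021} developed it systematically under the name remote contiguity, together with error probabilities that are averaged over the prior. Our Cauchy--Schwarz step is a quantitative instance of that principle. \citet{GinNic2011} replace entropy bounds by the concentration of an estimator, as do Bach and Klein. Bounding a Gaussian marginal likelihood by a log-determinant and a penalized approximation error is familiar from \citet{SeeKakFos2008}. Bounding eigenvalues through piecewise polynomial approximation is classical \citep{BirSol1967}. Our contribution is to combine these ideas so that the hyperprior can be handled by matrix monotonicity alone.

\subsection{Main contributions of this paper}

\begin{itemize}\setlength\itemsep{0em}
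\item We prove a finite sample concentration inequality for mixtures of ordered Gaussian priors (Proposition~\ref{prop:mix}).
\item We deduce the theorem of Bach and Klein at full strength (Theorem~\ref{theo}). Apart from calculus and linear algebra, the only outside result is the Jackson inequality for splines, which their proof uses as well.
\item The same argument removes the logarithmic factor for some hyperpriors and covers the usual partially improper prior (Corollaries~\ref{cor:exact} and~\ref{cor:improper}).
\end{itemize}

\subsection{Outline}

Section~\ref{sec:splines} sets up the model and the prior. Section~\ref{sec:tool} states the concentration inequality and bounds the two quantities that appear in it. Section~\ref{sec:rates} contains the main theorem and its corollaries, and Section~\ref{sec:disc} is a brief discussion. Complete proofs are in the Supplement at the end of the paper.

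\section{Bayesian penalized splines}\label{sec:splines}

We observe
\begin{equation}\label{eq:model}
Y_i=f_0(x_i)+\varepsilon_i,\qquad \varepsilon_i\overset{iid}{\sim}N_1(0,\sigma_0^2),\qquad i=1,\dots,n,
\end{equation}
at fixed points $x_1,\dots,x_n\in[0,1]$, with known $\sigma_0>0$. Expectation under \eqref{eq:model} is denoted by $\E_0$.

\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $Y^n=(Y_1,\dots,Y_n)^\top$, $f^n=(f(x_1),\dots,f(x_n))^\top$ and $\|f\|_n=|f^n|/\sqrt n$. For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite. On positive definite matrices, the determinant preserves this order and inversion reverses it.

Let $\mathcal P_{k}$ be the polynomials of degree at most $k$. Fix integers $m>q\geq1$, and place $k_0$ equidistant interior knots in $[0,1]$, with mesh width $h=1/(k_0+1)$. The spline space $\mathcal S$ consists of the functions in $C^{m-2}([0,1])$ that agree with an element of $\mathcal P_{m-1}$ on each knot interval. Its dimension is $d=m+k_0$. Every $f\in\mathcal S$ has a Lipschitz derivative of order $q-1$, and hence a bounded weak derivative $D^qf$. We identify $f\in\mathcal S$ with its B-spline coefficient vector $b\in\R^d$, so that $f^n=Bb$ for the $n\times d$ design matrix $B$.

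\subsection{The proper O-splines prior}

Let $X_q$ be the $n\times q$ design matrix of $1,x,\dots,x^{q-1}$, and let $H$ be the orthogonal projection onto its column space. The definition of the prior in \citet{BacKle2021} requires $X_q$ to have rank $q$, and we assume this throughout. We abbreviate the smoothing variance by $v=\tau^2$. For a constant $\tau^2_{poly}>0$, define the symmetric matrix $\Lambda_v$ by
\begin{equation}\label{eq:pen}
b^\top\Lambda_vb=\pen_v(f):=\frac{\|D^qf\|_{\mathcal L^2}^2}{v}+\frac{|Hf^n|^2}{n\tau^2_{poly}},\qquad f\in\mathcal S.
\end{equation}
If $\pen_v(f)=0$, then $f\in\mathcal P_{q-1}$ and $f^n=Hf^n=0$, so $f=0$. Thus $\Lambda_v$ is positive definite. The \emph{proper O-splines prior} $\widetilde\Pi_n$ is the law of $f$ under
\[
v\sim\nu,\qquad b\mid v\sim N_d(0,\Lambda_v^{-1}),
\]
where the hyperprior $\nu=\nu_n$ is a probability measure on $(0,\infty)$.

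Both the likelihood and the loss $\|f-f_0\|_n$ depend on $f$ only through $f^n$. We therefore put $y=Y^n/\sigma_0$, $\theta=f^n/\sigma_0$ and $\theta_0=f_0^n/\sigma_0$. The Bayesian model becomes
\begin{equation}\label{eq:bayes}
v\sim\nu,\qquad \theta\mid v\sim N_n(0,K_v),\qquad y\mid\theta,v\sim N_n(\theta,I),
\end{equation}
with $K_v=B\Lambda_v^{-1}B^\top/\sigma_0^2$, and the true distribution of $y$ is $N_n(\theta_0,I)$. By \eqref{eq:pen}, $\Lambda_v$ is nonincreasing in $v$, so
\begin{equation}\label{eq:mono}
K_v\preceq K_{v'}\qquad\text{whenever } v\leq v'.
\end{equation}

\section{The concentration inequality}\label{sec:tool}

\subsection{Mixtures of ordered Gaussian priors}

Our key tool uses nothing about splines except \eqref{eq:mono}.

\begin{proposition}[Concentration]\label{prop:mix}
Consider model \eqref{eq:bayes} for any continuous family of positive semidefinite matrices $K_v$ satisfying \eqref{eq:mono}, and let $\Pi(\cdot\mid y)$ be the posterior of $\theta$. Let $\theta_0\in\R^n$, $r>0$ and $0<v_-\leq v_+$ with $\nu([v_-,v_+])>0$. Put
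\[
\Delta=\log\det(I+K_{v_+}),\qquad \beta=\theta_0^\top(I+K_{v_-})^{-1}\theta_0,\qquad \eta=e^{(\Delta-r^2)/2}.
\]
Then, under $y\sim N_n(\theta_0,I)$,
\begin{equation}\label{eq:key}
\E_0\,\Pi\big(|\theta-\theta_0|\geq 2r+\sqrt\beta\ \big|\ y\big)\leq \eta+\left(e^{\Delta/2+\beta}\ \frac{\eta+\nu((v_+,\infty))}{\nu([v_-,v_+])}\right)^{1/2}.
\end{equation}
\end{proposition}

Here $\Delta$ measures how much the prior can overfit at the upper end of $[v_-,v_+]$, and $\beta$ measures how much it oversmooths at the lower end.

\subsection{The two bounds for O-splines}

Now let $K_v$ be the O-splines covariance from Section~\ref{sec:splines}. The next two bounds hold for arbitrary design points and any number of knots.

\begin{proposition}[Complexity]\label{prop:det}
There is a constant $C_q$, depending only on $q$, such that for all $v>0$
\[
\log\det(I+K_v)\leq q\log\Big(1+\frac{n(v+\tau_{poly}^2)}{\sigma_0^2}\Big)+C_q\Big(\frac{nv}{\sigma_0^2}\Big)^{1/(2q)}.
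\]
\end{proposition}

\begin{proposition}[Approximation]\label{prop:bias}
Let $f_0\in C^q([0,1])$. There is a constant $C$, depending only on $f_0$, $m$, $q$, $\sigma_0$ and $\tau_{poly}^2$, such that for all $v>0$
\[
\theta_0^\top(I+K_v)^{-1}\theta_0\leq C\,(nh^{2q}+v^{-1}+1).
\]
\end{proposition}

\section{Posterior concentration rates for Bayesian O-splines}\label{sec:rates}

\subsection{Assumptions}

We use the assumptions of \citet{BacKle2021} with their numbering. Put
\[
t_n=n^{1/(2m_0+1)},\qquad \epsilon_n=n^{-m_0/(2m_0+1)}(\log n)^{1/2},\qquad\text{so that}\qquad n\epsilon_n^2=t_n\log n.
\]
\begin{itemize}\setlength\itemsep{0em}
\item[A1)] $f_0\in C^{m_0}([0,1])$ for an integer $m_0\geq1$, and $\sigma_0^2>0$ is a known constant.
\item[A2)] The spline order $m$ is fixed, with $m>m_0$.
\item[A3)] The knots are equidistant, and $k_0\sim c_{k_0}n^\delta$ with $c_{k_0}>0$ and $1/(2m_0+1)<\delta<1$.
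\item[A4)] The penalty has order $q=m_0$.
\item[A5)] The hyperprior $\nu$ has a Lebesgue density $p_n$. There are $c_1,c_2>0$ such that, for large $n$,
\[
\text{a) } p_n \text{ is nonincreasing},\qquad \text{b) } p_n(c_1/t_n)\geq e^{-n\epsilon_n^2},\qquad \text{c) } \nu((c_2/t_n,\infty))\leq e^{-5n\epsilon_n^2}.
\]
\item[A6)] $\tau_{poly}^2>0$ is fixed.
\item[A7)] The empirical distribution function $Q_n$ of the design satisfies $\|Q_n-Q\|_\infty=o(1/k_0)$ for a distribution function $Q$ with a positive continuous density.
\end{itemize}
Under A7) the number of distinct design points tends to infinity, so $X_q$ has rank $q$ for large $n$. This rank condition is all that we need from A7).

\subsection{Main theorem and sketch of the proof}

\begin{theorem}\label{theo}
Assume A1)--A6), and assume A7) or merely that $X_q$ has rank $q$ for large $n$. Then, for all sufficiently large $n$,
\[
\E_0\,\widetilde\Pi_n\big(\|f-f_0\|_n\geq 9\sigma_0\,\epsilon_n\ \big|\ Y^n\big)\leq e^{-n\epsilon_n^2}.
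\]
\end{theorem}

Theorem~4.1 of \citet{BacKle2021} asserts that, under A1)--A7), the left side tends to zero with some constant $M$ in place of $9\sigma_0$. It is therefore contained in Theorem~\ref{theo}.

\subsection*{Sketch of the proof}

We choose $v_-$ and $v_+$ as constant multiples of $1/t_n$. Propositions~\ref{prop:det} and~\ref{prop:bias} show that $\Delta$ and $\beta$ are $O(t_n)$, which is negligible compared with $n\epsilon_n^2$. Assumption A5) makes the ratio $\nu((v_+,\infty))/\nu([v_-,v_+])$ exponentially small in $n\epsilon_n^2$. The theorem is then \eqref{eq:key} with $r=4\sqrt n\,\epsilon_n$. The calculation is carried out in Section~\ref{app:theo} of the Supplement.

\subsection{Optimal rate and the improper prior}

The logarithm in $\epsilon_n$ enters only through A5). For the following hyperpriors it can be dropped.

\begin{corollary}\label{cor:exact}
In Theorem~\ref{theo}, replace A5) by one of the following choices, where $c>0$ is a constant:
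\begin{enumerate}\setlength\itemsep{0em}
\item Uniform: $\tau^2\sim U(0,c/t_n)$.
\item Weibull: $\nu((v,\infty))=\exp(-(\lambda_nv)^k)$ with fixed shape $k>1/(2q)$ and $\lambda_n=c\,t_n^{1+1/k}$.
\end{enumerate}
Then $\E_0\widetilde\Pi_n(\|f-f_0\|_n\geq Mn^{-q/(2q+1)}\mid Y^n)\to0$ for some constant $M$.
\end{corollary}

In applications the polynomial part is usually left unpenalized. This gives the \emph{partially improper prior} $\Pi_n^\circ$, with $p(b\mid v)\propto v^{-(d-q)/2}\exp(-\|D^qf\|_{\mathcal L^2}^2/(2v))$ and $v\sim\nu$.

\begin{corollary}\label{cor:improper}
Under the assumptions of Theorem~\ref{theo}, the posterior under $\Pi_n^\circ$ is proper and satisfies $\E_0\Pi_n^\circ(\|f-f_0\|_n\geq10\sigma_0\epsilon_n\mid Y^n)\to0$.
\end{corollary}

\subsection{General remarks}

\begin{itemize}
\item Assumption A3) is used only through $h=O(1/t_n)$. We never invert $B^\top B$, so the number of knots may even exceed $n$.
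\item Bach and Klein introduce their truncated estimator because the type II error of a test based on the penalized spline estimator is hard to control uniformly over a sieve. We do use a penalized spline estimator, namely the posterior mean given $v=v_+$. We need its error only on average over the prior, and for each $v\leq v_+$ this error is a centred Gaussian vector.
\end{itemize}

\section{Discussion}\label{sec:disc}

Posterior concentration for Bayesian O-splines reduces to two deterministic estimates, one for $\Delta$ and one for $\beta$. Proposition~\ref{prop:mix} applies to any prior that is conditionally a centred Gaussian with covariance increasing in a scalar hyperparameter, so other penalties require only new versions of these two estimates. Like the theorem of Bach and Klein, our result takes the residual variance as known and lets the prior depend on the smoothness $m_0$. The proof also relies on Gaussian errors. We have not addressed unknown variance, unknown smoothness or other response distributions.

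\appendix
\section*{Supplement}

\section{Proof of Proposition~\ref{prop:mix}}\label{app:mix}

Put $S=I-(I+K_{v_+})^{-1}$ and $A=(I+K_{v_-})^{-1}$. Then $0\preceq S\preceq I$, $(I-S)K_{v_+}=S$ and, by \eqref{eq:mono}, $I-S\preceq A\preceq I$. If $Z\sim N_n(0,\Sigma)$ with $\Sigma\preceq S$, then
\[
\E e^{|Z|^2/2}=\det(I-\Sigma)^{-1/2}\leq\det(I-S)^{-1/2}=e^{\Delta/2},
\]
and Markov's inequality gives
\begin{equation}\label{eq:tail}
\Prob(|Z|\geq r)\leq\eta.
\end{equation}
Define $g(y)=\Pi(|\theta-Sy|\geq r\mid y)$. Let $\bar p$ be the marginal density of $y$ in the Bayesian model \eqref{eq:bayes}, and let $p_0$ be the density of $N_n(\theta_0,I)$.

\paragraph{Step 1: Data from the prior.}
In model \eqref{eq:bayes}, condition on a value $v\leq v_+$. The vector $\theta-Sy=(I-S)\theta-S(y-\theta)$ is then centred Gaussian, with covariance
\[
(I-S)K_v(I-S)+S^2\preceq(I-S)K_{v_+}(I-S)+S^2=S(I-S)+S^2=S.
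\]
In this model the posterior is the conditional law of $\theta$ given $y$. Hence, by \eqref{eq:tail},
\begin{equation}\label{eq:prior}
\int g\,\bar p\,dy=\Prob(|\theta-Sy|\geq r)\leq\eta+\nu((v_+,\infty)).
\end{equation}

\paragraph{Step 2: Change of measure.}
The density $\bar p$ is the $\nu$-mixture of the $N_n(0,I+K_v)$ densities. For $v\in[v_-,v_+]$ we have $\det(I+K_v)\leq e^\Delta$ and $(I+K_v)^{-1}\preceq A$. With $w=\nu([v_-,v_+])$, it follows that
\[
\bar p(y)\geq w\,(2\pi)^{-n/2}\exp(-\Delta/2-y^\top Ay/2).
\]
Write $y=\theta_0+z$, so that $z\sim N_n(0,I)$ under $p_0$. Since $A\preceq I$, we have $y^\top Ay\leq\beta+2z^\top A\theta_0+|z|^2$. Therefore
\[
\E_0\frac{p_0(y)}{\bar p(y)}\leq\frac{e^{(\Delta+\beta)/2}}{w}\,\E_0e^{z^\top A\theta_0}=\frac{e^{(\Delta+\beta+|A\theta_0|^2)/2}}{w}\leq\frac{e^{\Delta/2+\beta}}{w},
\]
where the last step uses $A^2\preceq A$. The Cauchy--Schwarz inequality, $g^2\leq g$ and \eqref{eq:prior} now give
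\begin{equation}\label{eq:cs}
(\E_0g)^2\leq\int g^2\,\bar p\,dy\int\frac{p_0^2}{\bar p}\,dy\leq\big(\eta+\nu((v_+,\infty))\big)\,\frac{e^{\Delta/2+\beta}}{w}.
\end{equation}

\paragraph{Step 3: Recentring at the truth.}
We have $Sy-\theta_0=Sz-(I-S)\theta_0$, and $|(I-S)\theta_0|^2\leq\beta$ because $(I-S)^2\preceq I-S\preceq A$. By the triangle inequality,
\[
\Pi\big(|\theta-\theta_0|\geq2r+\sqrt\beta\ \big|\ y\big)\leq\mathbf 1\{|Sz|\geq r\}+g(y).
\]
Under $p_0$ the vector $Sz$ is centred Gaussian with covariance $S^2\preceq S$. Taking expectations and using \eqref{eq:tail} and \eqref{eq:cs} yields \eqref{eq:key}. \qed

\section{Proofs of Propositions~\ref{prop:det} and~\ref{prop:bias}}\label{app:splines}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\kappa_1\geq\dots\geq\kappa_n\geq0$ be the eigenvalues of $K_v$. Set $\kappa_j=0$ for $j>n$, and put $N=nv/\sigma_0^2$. For an integer $J\geq1$, partition $[0,1]$ into $J$ intervals of equal length. On each of them, let $T_Jf$ be the Taylor polynomial of $f$ of degree $q-1$ at the left endpoint $u$. For $f\in\mathcal S$ and $x$ in that interval, Taylor's formula and the Cauchy--Schwarz inequality give
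\begin{equation}\label{eq:taylor}
\big(f(x)-T_Jf(x)\big)^2=\Big(\int_u^x\frac{(x-\zeta)^{q-1}}{(q-1)!}\,D^qf(\zeta)\,d\zeta\Big)^2\leq vJ^{1-2q}\pen_v(f).
\end{equation}
The remainder $f(x)-T_Jf(x)$ is a linear function $a^\top b$ of the coefficients. Inserting $b=\Lambda_v^{-1}a$ into \eqref{eq:taylor} shows that its variance $a^\top\Lambda_v^{-1}a$ under $b\sim N_d(0,\Lambda_v^{-1})$ is at most $vJ^{1-2q}$.

The vectors $(T_Jf)^n$ lie in a fixed subspace of $\R^n$ of dimension at most $qJ$. Let $P$ be the orthogonal projection onto it. Then $\tr(PK_v)\leq\kappa_1+\dots+\kappa_{qJ}$, because this trace is a combination of the $\kappa_j$ with weights in $[0,1]$ that sum to $\tr P\leq qJ$. Taking expectations under the prior given $v$, we obtain
\[
J\kappa_{(q+1)J}\leq\sum_{j>qJ}\kappa_j\leq\tr\big((I-P)K_v\big)=\frac{\E|(I-P)f^n|^2}{\sigma_0^2}\leq\frac{\E|f^n-(T_Jf)^n|^2}{\sigma_0^2}\leq NJ^{1-2q}.
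\]
Thus $\kappa_{(q+1)J}\leq NJ^{-2q}$. Grouping the indices $j>q$ into blocks of length $q+1$ gives
\[
\sum_{j>q}\log(1+\kappa_j)\leq(q+1)\sum_{J\geq1}\log(1+NJ^{-2q})\leq N^{1/(2q)}\,(q+1)\int_0^\infty\log(1+x^{-2q})\,dx.
\]
The integral is finite, and we take $C_q$ to be $q+1$ times its value.

It remains to bound the first $q$ eigenvalues. Since $(T_1f)^n$ lies in the range of $H$, \eqref{eq:pen} and \eqref{eq:taylor} give
\[
|f^n|^2\leq|Hf^n|^2+|f^n-(T_1f)^n|^2\leq n(\tau_{poly}^2+v)\pen_v(f),\qquad f\in\mathcal S.
\]
In matrix form this reads $B^\top B\preceq n(\tau_{poly}^2+v)\Lambda_v$. Hence $\kappa_1=\|B\Lambda_v^{-1/2}\|_{op}^2/\sigma_0^2\leq n(\tau_{poly}^2+v)/\sigma_0^2$, which gives the first term of the claimed bound.
\end{proof}

The next proof uses the Jackson inequality for splines \citep[Theorem~20.3]{Pow1981}; see also \citet[Chapter~XII]{deB2001}. It states that for $1\leq q<m$ there is a constant $C_m$, depending only on $m$, such that every $f_0\in C^q([0,1])$ admits a spline $s\in\mathcal S$ with
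\begin{equation}\label{eq:jackson}
\|f_0-s\|_\infty\leq C_m\,h^q\,\|D^qf_0\|_\infty.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Minimizing a quadratic function of $b$ and applying the Woodbury formula gives the ridge regression identity
\begin{equation}\label{eq:ridge}
\min_{f\in\mathcal S}\Big\{\frac{|f_0^n-f^n|^2}{\sigma_0^2}+\pen_v(f)\Big\}=\theta_0^\top\big(I-B(B^\top B+\sigma_0^2\Lambda_v)^{-1}B^\top\big)\theta_0=\theta_0^\top(I+K_v)^{-1}\theta_0.
\end{equation}
We insert the spline $s$ from \eqref{eq:jackson}. It satisfies $|f_0^n-s^n|^2=O(nh^{2q})$ and $|Hs^n|^2/n\leq\|s\|_\infty^2=O(1)$. So it suffices to show that $\|D^qs\|_\infty=O(1)$.

Fix a knot interval, and let $T$ be the Taylor polynomial of $f_0$ of degree $q-1$ at its left endpoint. On this interval $|f_0-T|\leq h^q\|D^qf_0\|_\infty$. Hence $s-T$ is a polynomial of degree less than $m$ that is bounded there by $(C_m+1)h^q\|D^qf_0\|_\infty$. The linear map $D^q$ is bounded on the finite-dimensional space $\mathcal P_{m-1}\subset C([0,1])$. After rescaling to an interval of length $h$, its norm is $O(h^{-q})$. Therefore $D^qs=D^q(s-T)=O(1)$, with the same constant on every knot interval.
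\end{proof}

\section{Proof of Theorem~\ref{theo}}\label{app:theo}

Write $L=n\epsilon_n^2=t_n\log n$. We apply Proposition~\ref{prop:mix} with
\[
v_-=\frac{c_1}{2t_n},\qquad v_+=\frac{\max(c_1,c_2)}{t_n},\qquad r=4\sqrt L.
\]
By A4) we have $n=t_n^{2q+1}$, and by A3) we have $h=O(1/t_n)$. Hence $(nv_+)^{1/(2q)}$, $nh^{2q}$ and $1/v_-$ are all $O(t_n)$. Propositions~\ref{prop:det} and~\ref{prop:bias} give $\Delta+\beta=O(t_n)=o(L)$. For large $n$ we therefore have $\eta=e^{\Delta/2-8L}\leq e^{-5L}$ and $2r+\sqrt\beta\leq9\sqrt L$. By A5),
\[
\nu([v_-,v_+])\geq\int_{v_-}^{2v_-}p_n(v)\,dv\geq v_-\,p_n(c_1/t_n)\geq e^{-L-o(L)},\qquad \nu((v_+,\infty))\leq e^{-5L}.
\]
The event $\|f-f_0\|_n\geq9\sigma_0\epsilon_n$ is the event $|\theta-\theta_0|\geq9\sqrt L$. By \eqref{eq:key}, its expected posterior probability is at most
\[
e^{-5L}+\big(2e^{-4L+o(L)}\big)^{1/2},
\]
which is at most $e^{-L}$ for large $n$. \qed

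\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
It suffices to find constant multiples $v_-\leq v_+$ of $1/t_n$ such that $w=\nu([v_-,v_+])\geq e^{-O(t_n)}$ and
\begin{equation}\label{eq:suff}
e^{\Delta/2+\beta}\,\nu((v_+,\infty))/w\to0.
\end{equation}
Indeed, $\Delta+\beta=O(t_n)$ as before. The right side of \eqref{eq:key} then tends to zero if $r^2$ is a large enough multiple of $t_n$, and $(t_n/n)^{1/2}=n^{-q/(2q+1)}$.

For the Uniform hyperprior take $v_+=2v_-=c/t_n$. Then $w=1/2$ and $\nu((v_+,\infty))=0$.

For the Weibull hyperprior take $v_-=1/t_n$ and $v_+=\gamma/t_n$ with a constant $\gamma\geq2$. Then $\nu((v_+,\infty))=\exp(-c^k\gamma^kt_n)$, and $w\geq\frac12\exp(-c^kt_n)$ for large $n$. Propositions~\ref{prop:det} and~\ref{prop:bias} give $\Delta/2+\beta\leq C'\gamma^{1/(2q)}t_n$ for large $n$, with $C'$ independent of $\gamma$. Since $k>1/(2q)$, \eqref{eq:suff} holds once $\gamma$ is large enough.
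\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:improper}]
Each $f\in\mathcal S$ is uniquely $f_1+f_2$ with $f_1\in\mathcal P_{q-1}$ and $Hf_2^n=0$, and $f_2$ ranges over a space of dimension $d-q$. By \eqref{eq:pen}, both $\widetilde\Pi_n$ and $\Pi_n^\circ$ are product measures in $(f_1,f_2)$. They have the same proper factor for $f_2$, and the factor of $\Pi_n^\circ$ for $f_1$ is flat. The likelihood factorizes as well, because
\[
|Y^n-f^n|^2=|HY^n-f_1^n|^2+|(I-H)Y^n-f_2^n|^2.
\]
So $f_2$ has the same posterior under both priors, while $f_1^n\mid Y^n\sim N_n(HY^n,\sigma_0^2H)$ under $\Pi_n^\circ$. In particular the posterior is proper. Now write
\[
n\|f-f_0\|_n^2=|f_1^n-Hf_0^n|^2+|f_2^n-(I-H)f_0^n|^2.
\]
By Theorem~\ref{theo}, the second term is at least $81\sigma_0^2n\epsilon_n^2$ with expected posterior probability $o(1)$. Under $\Pi_n^\circ$, the posterior mean of the first term has $\E_0$-expectation $2q\sigma_0^2$. By Markov's inequality, the first term is at least $19\sigma_0^2n\epsilon_n^2$ with expected posterior probability $o(1)$. Adding the two bounds proves the claim.
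\end{proof}

\begin{thebibliography}{99}\setlength\itemsep{0em}\small

\bibitem[Bach and Klein(2021)]{BacKle2021}
Bach, P. and Klein, N. (2021). Posterior concentration rates for Bayesian penalized splines. arXiv:2109.04288.

\bibitem[Barron(1988)]{Bar1988}
Barron, A.~R. (1988). The exponential convergence of posterior probabilities with implications for Bayes estimators of density functions. Technical Report 7, Department of Statistics, University of Illinois.

\bibitem[Bhattacharya et~al.(2019)]{BhaPatYan2019}
Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. \emph{The Annals of Statistics} 47, 39--66.

\bibitem[Birman and Solomjak(1967)]{BirSol1967}
Birman, M.~S. and Solomjak, M.~Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mathematics of the USSR-Sbornik} 2, 295--317.

\bibitem[de Boor(2001)]{deB2001}
de Boor, C. (2001). \emph{A Practical Guide to Splines}, revised edition. Springer.

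\bibitem[Ghosal et~al.(2000)]{GhoGhovan2000}
Ghosal, S., Ghosh, J.~K. and van der Vaart, A.~W. (2000). Convergence rates of posterior distributions. \emph{The Annals of Statistics} 28, 500--531.

\bibitem[Ghosal and van der Vaart(2007)]{Ghovan2007}
Ghosal, S. and van der Vaart, A.~W. (2007). Convergence rates of posterior distributions for noniid observations. \emph{The Annals of Statistics} 35, 192--223.

\bibitem[Gin\'e and Nickl(2011)]{GinNic2011}
Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\leq r\leq\infty$. \emph{The Annals of Statistics} 39, 2883--2911.

\bibitem[Kleijn(2021)]{Kle2021}
Kleijn, B.~J.~K. (2021). Frequentist validity of Bayesian limits. \emph{The Annals of Statistics} 49, 182--202. arXiv:1611.08444.

\bibitem[Lang and Brezger(2004)]{LanBre2004}
Lang, S. and Brezger, A. (2004). Bayesian P-splines. \emph{Journal of Computational and Graphical Statistics} 13, 183--212.

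\bibitem[Powell(1981)]{Pow1981}
Powell, M.~J.~D. (1981). \emph{Approximation Theory and Methods}. Cambridge University Press.

\bibitem[Seeger et~al.(2008)]{SeeKakFos2008}
Seeger, M.~W., Kakade, S.~M. and Foster, D.~P. (2008). Information consistency of nonparametric Gaussian process methods. \emph{IEEE Transactions on Information Theory} 54, 2376--2382.

\bibitem[Sniekers and van der Vaart(2015)]{Snivan2015}
Sniekers, S. and van der Vaart, A.~W. (2015). Adaptive Bayesian credible sets in regression with a Gaussian process prior. \emph{Electronic Journal of Statistics} 9, 2475--2527. arXiv:1504.07972.

\bibitem[van der Vaart and van Zanten(2008)]{vanvan2008}
van der Vaart, A.~W. and van Zanten, J.~H. (2008). Rates of contraction of posterior distributions based on Gaussian process priors. \emph{The Annals of Statistics} 36, 1435--1463.

\bibitem[Wand and Ormerod(2008)]{WanOrm2008}
Wand, M.~P. and Ormerod, J.~T. (2008). On semiparametric regression with O'Sullivan penalized splines. \emph{Australian \& New Zealand Journal of Statistics} 50, 179--198.

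\bibitem[Xiao(2019)]{Xia2019}
Xiao, L. (2019). Asymptotic theory of penalized splines. \emph{Electronic Journal of Statistics} 13, 747--794.

\end{thebibliography}

\end{document}
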